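\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,natbib,fullpage,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\sgn}{sign}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mcl}[1]{\mathcal{#1}}
\newcommand{\jh}{{\hat\jmath}}
\allowdisplaybreaks

\begin{document}

\title[]{Exact minimax rates for adaptive deep learning from nonlinear time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

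\begin{abstract}
We study the estimation of a composition structured mean function from a possibly nonstationary time series of length $T$ by deep neural networks (DNNs). Let $T^{-1/(1+\kappa)}$ be the minimax rate for independent data. We first show that, in nonlinear autoregressive models, the sparse-penalized DNN estimator of Kurisu, Fukami and Koike, run with a smaller penalty, attains this rate adaptively with no logarithmic factor. We then prove that over all designs with $\beta$-mixing coefficients of order $a^{-\gamma}$, $\gamma>0$, the minimax rate is exactly $T^{-1/(1+\max\{\kappa,1/\gamma\})}$. For an arbitrary bound on the mixing coefficients, the rate for independent data is attainable if and only if that bound is $O(a^{-1/\kappa})$. These rates are attained by a single multiscale DNN estimator, which knows neither the structure of the mean function nor the mixing rate and needs only martingale difference errors with bounded conditional variances.
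\end{abstract}

\maketitle

\section{Introduction}

Deep neural networks (DNNs) can exploit low-dimensional structure in a regression function. \cite{Sc20} showed that if this function is a composition of H\"older maps, then sparse ReLU networks fitted to $T$ independent observations attain the minimax rate $\phi_T=T^{-1/(1+\kappa)}$ up to a factor $\log^3T$. Here $\kappa$ measures the size of the class; it equals $d/(2\beta)$ for $\beta$-H\"older functions of $d$ variables. \cite{OhKi22} obtained adaptive versions by sparse penalization. For independent data and known smoothness, the logarithms were removed by \cite{OuBo24} for univariate Lipschitz functions and by \cite{Na26} for H\"older balls. The latter also remarks that his construction should extend to compositions.

For time series, \cite{KFK}, henceforth KFK, proved oracle inequalities under exponential $\beta$-mixing and sub-Gaussian errors. In nonlinear autoregressive (AR) models their adaptive estimator attains $\phi_T$ up to a factor larger than $\log^5T$, and they conjectured that the logarithm due to dependence is an artifact. For $\beta$-mixing coefficients of order $a^{-\gamma}$, their bound leads at best to the rate $T^{-1/(1+\kappa+1/\gamma)}$, and they suspected that this bound is not sharp. Later work covers other losses and other kinds of dependence, again with a logarithmic or polynomial loss. For example, \cite{KeWa24} obtain $\phi_T\log^\nu T$ with $\nu>5$ under exponential strong mixing; see also \cite{AlKe24} and \cite{KeWa25}. In other settings dependence is known to be harmless: see \cite{BCV01} for selection among linear models, \cite{ZiTu22} and \cite{ZTPM24} for classes satisfying norm comparison conditions, and \cite{DeMu24} for empirical processes indexed by large classes. To our knowledge, the minimax rate under a prescribed mixing rate alone has not been determined.

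This paper aims to find the exact rates and to attain them adaptively. We make three contributions.

First, we sharpen the oracle inequality of KFK for the sparse-penalized ReLU estimator and extend it to strongly mixing processes (Theorem \ref{thm:sp}). In their AR model this gives the rate $\phi_T$ with no logarithmic factor (Theorem \ref{thm:ar}). It confirms their conjecture and also removes the logarithms inherited from the independent case.

Second, we introduce a multiscale DNN estimator, in which complex networks may only make small corrections to simple ones. Its oracle inequality (Theorem \ref{thm:ms}) holds for every mixing rate and requires only two conditional moments of the errors.

Third, we prove matching lower bounds (Theorem \ref{thm:minimax} and Corollary \ref{cor}). For every $\gamma>0$, the minimax rate under $\beta$-mixing of order $a^{-\gamma}$ is
\[
T^{-1/(1+\max\{\kappa,\,1/\gamma\})},
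\]
and the multiscale estimator attains it without knowing $\kappa$ or $\gamma$. The sum $\kappa+1/\gamma$ is thus replaced by a maximum. We also characterize the mixing rates under which $\phi_T$ is attainable, and show that the oracle inequalities of KFK for a single network class cannot be improved (Proposition \ref{prop:sharp}).

Section \ref{sec:setting} describes the model. Section \ref{sec:main} gives the two oracle inequalities and Section \ref{sec:minimax} the minimax results. Section \ref{sec:conclusion} lists what remains open. Proofs are in Appendices \ref{app:A} and \ref{app:B}, and technical tools in Appendix \ref{app:C}.

\subsection{Notations}
Put $I=[0,1]^d$ and $\|f\|_\infty=\sup_{x\in I}|f(x)|$. We write $\sigma(z)=\max\{z,0\}$ and $[z]_c=\max\{-c,\min\{z,c\}\}$. For a measure $\mu$, $\mu(g)$ is the integral of $g$. The relation $a\lesssim b$ means $a\le Cb$ with $C$ independent of $T$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Positive constants $c,C$ may change from line to line.

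\section{Settings}\label{sec:setting}

On a probability space with a filtration $\{\mcl A_t\}_{t\ge0}$, we observe $(X_t,Y_t)\in\R^d\times\R$ satisfying
\begin{equation}\label{model}
Y_t=m(X_t)+\eta(X_t)v_t,\qquad t=1,\dots,T,\quad T\ge3.
\end{equation}
The target is $f_0=m\mathbf 1_I$, and estimators vanish outside $I$.

\begin{assumption}\label{ass}
\begin{enumerate}[label=(\roman*)]
\item $X_t$ is $\mcl A_{t-1}$-measurable and $v_t$ is $\mcl A_t$-measurable.
\item $\E[v_t\mid\mcl A_{t-1}]=0$ and $\E[v_t^2\mid\mcl A_{t-1}]\le1$.
\item $\|f_0\|_\infty\le F$ and $\|\eta\|_\infty\le F$ for a known $F\ge1$.
\end{enumerate}
\end{assumption}

Let $\mu=T^{-1}\sum_t\Prob(X_t\in\cdot)$, and let $\mu_T$ be the empirical measure of $X_1,\dots,X_T$. The generalization error is
\[
R(\hat f,f_0)=\E\mu\big((\hat f-f_0)^2\big).
\]
This is the mean squared error along an independent copy of $X$, which is the criterion of KFK.

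The coefficient $\beta_X(a)$ is the supremum over $r$ of the total variation distance between the joint law of $(X_t)_{t\le r}$ and $(X_t)_{t\ge r+a}$ and the product of their laws. The strong mixing coefficient $\alpha_X(a)$ is the supremum of $|\Prob(A\cap A')-\Prob(A)\Prob(A')|$ over $r$ and over events $A,A'$ determined by these two blocks. Both vanish for $a\ge T$, and $\alpha_X\le\beta_X\le1$.

\begin{example}[Nonlinear AR($d$) model]\label{ex:ar}
Let $X_t=(Y_{t-1},\dots,Y_{t-d})'$ and $\eta=1$, and let the $v_t$ be i.i.d.\ $N(0,1)$ and independent of $X_1$. The law $\nu$ of $X_1$ is fixed and has a finite first moment. Fix positive numbers $\mathbf c=(c_0,\dots,c_d)$ with $\bar c:=\sum_{i=1}^dc_i<1$. We assume that $m$ belongs to the set $\mcl M_0(\mathbf c)$ of measurable functions with $|m(x)|\le c_0+\sum_{i=1}^dc_i|x_i|$. This is the model of Section 4 of KFK.
\end{example}

\section{Main results}\label{sec:main}

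Dependence enters our upper bounds through one inequality.

\begin{definition}\label{def:T}
A \emph{weighted family} is a countable family of measurable functions $g_j:\R^d\to[0,1]$ vanishing outside $I$, with numbers $h_j\ge1$ such that $\sum_je^{-h_j}\le1$. Let $C_X\ge1$, and let $\Lambda:[0,\infty)\to[0,\infty)$ be concave and nondecreasing. We say that $X$ satisfies $\mathrm T(C_X,\Lambda)$ if
\[
\E\mu(g_\jh)\le C_X\big\{\E\mu_T(g_\jh)+\Lambda(\E[h_\jh]/T)\big\}
\]
for every weighted family and every random index $\jh$ with $\E h_\jh<\infty$.
\end{definition}

By concavity, $\Lambda(su)\le s\Lambda(u)$ for $s\ge1$. For a nonincreasing sequence $b:\N\to[0,1]$, define the concave nondecreasing function
\begin{equation}\label{Lambda}
\Lambda_b(u)=\min\Big\{1,\ \inf_{a\in\N}\big(au+b(a)\big)\Big\}.
\end{equation}

\begin{proposition}\label{prop:T}
\begin{enumerate}[label=(\roman*)]
\item If $\beta_X\le b$, then $\mathrm T(2,\Lambda_b)$ holds.
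\item If $\alpha_X(a)\le C_\alpha e^{-c_\alpha a}$ for all $a$, then $\mathrm T(C_X,\Lambda)$ holds with $\Lambda(u)=u\log T$ and $C_X$ depending only on $(C_\alpha,c_\alpha)$.
\item In Example \ref{ex:ar}, $\mathrm T(C_X,\Lambda)$ holds with $\Lambda(u)=u$ and $C_X$ depending only on $(\mathbf c,d,\nu)$.
\end{enumerate}
\end{proposition}

Part (i) applies to every process, and Lemma \ref{lem:cube} gives a lower bound with the same function $\Lambda_b$. Part (ii) uses the Cantor-type blocks of \cite{MPR09}. Part (iii) uses no mixing bound; it follows the one-sided approach of \cite{Si18} and \cite{ZiTu22}.

\subsection{Deep neural networks}

A \emph{network} of depth $L\ge1$ is a map $f=A_{L+1}\circ\sigma\circ A_L\circ\dots\circ\sigma\circ A_1$, where the $A_\ell$ are affine and $\sigma$ acts coordinatewise. Its width is the largest dimension of a hidden layer. The vector $\theta(f)$ lists the coefficients of the $A_\ell$. The \emph{size} of $f$ is the number of nonzero entries of $\theta(f)$, and its \emph{magnitude} is their largest absolute value.

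Let $\mcl F(L,N,B,F)$ consist of the functions $f\mathbf 1_I$, where $f:\R^d\to\R$ has depth at most $L$, width at most $N$, magnitude at most $B$ and $\|f\|_\infty\le F$. The subclass of size at most $S$ is $\mcl F(L,N,B,F,S)$.

\subsection{Sparse-penalized DNN estimator}

We use the penalties of KFK. Let $\pi:\R\to[0,\infty)$ be nondecreasing in $|\theta|$, with $\pi(0)=0$ and $\pi(\theta)=\lambda_T$ for $|\theta|>\tau_T$. Put
\[
J_T(f)=\sum_j\pi(\theta_j(f)),\qquad \bar Q_T(f)=\frac1T\sum_{t=1}^T(Y_t-f(X_t))^2+J_T(f).
\]
The sparse-penalized estimator $\hat f_{T,sp}$ minimizes $\bar Q_T$ over $\mcl F=\mcl F(L,N,B,F)$. For any estimator $\hat f$ with values in $\mcl F$, let $\bar\Psi_T(\hat f)=\E[\bar Q_T(\hat f)-\inf_{\mcl F}\bar Q_T]$.

\begin{theorem}\label{thm:sp}
Suppose that Assumption \ref{ass} and $\mathrm T(C_X,\Lambda)$ hold, and that $\E[\exp(v_t^2/K^2)\mid\mcl A_{t-1}]\le2$ for all $t$ and some $K\ge1$. Let $L\ge1$ and $N\ge d$ be integers, $B\ge1$, and $\ell_T=(L+1)\log\{(L+1)(N+1)BT\}$. Let
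\[
\tau_T(L+1)\{(N+1)B\}^{L+1}\le\frac1T,\qquad \lambda_T=\frac{32K^2F^2\iota_T\ell_T}{T},\qquad\iota_T\ge1.
\]
Then every estimator $\hat f$ with values in $\mcl F$ satisfies
\[
R(\hat f,f_0)\le C_X\Big\{3r_T+4F^2\Lambda\Big(\frac1T+\frac{r_T}{F^2\iota_T}\Big)\Big\},
\]
where $r_T=\bar\Psi_T(\hat f)+\inf_{f\in\mcl F}\{R(f,f_0)+J_T(f)\}+12K^2F^2/T$.
\end{theorem}

To compare this with Theorem 3.2 of KFK, let $L\asymp\log^{\nu_0}T$ and let $N,B$ be polynomial in $T$. They assume exponential $\beta$-mixing and $T\lambda_T/\log^{3+\nu_0}T\to\infty$. Theorem \ref{thm:sp} gives their bound, up to constants, under exponential strong mixing with $T\lambda_T\asymp\log^{2+\nu_0}T$ (take $\iota_T=\log T$). In Example \ref{ex:ar} it suffices that $T\lambda_T\asymp\log^{1+\nu_0}T$ (take $\iota_T=1$). Unlike KFK, we treat only the ReLU activation, and the constant in our $\lambda_T$ uses a bound on the noise level.

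\subsection{Multiscale DNN estimator}

A network of complexity $n$ that fits the data may still make errors of order one on a set of mass $\Lambda(n/T)$. We therefore fit one network for each accuracy $\delta_k=2^{-k}$, and let the $k$-th network move the estimate by only $O(\delta_k)$.

For $S,p\in\N$, let $\mcl D(S,p)$ be the set of functions $[f]_F\mathbf 1_I$, where $f$ is a network with depth, width and size at most $S$ and parameters in $2^{-p}\Z\cap[-1,1]$. Let $\mcl D$ be the union of these sets, and put
\[
h(g)=\min\big\{4S\big(p+\log(S+d+1)\big):g\in\mcl D(S,p)\big\}.
\]
After padding the hidden layers to width $S$, there are at most $S$ architectures, each with at most $(S+d+1)^3$ parameters. Hence $|\mcl D(S,p)|\le S\{(S+d+1)^32^{p+2}\}^S$, and
\begin{equation}\label{kraft}
\sum_{g\in\mcl D}e^{-h(g)}\le\sum_{S,p\ge1}2^{S(p+2)}e^{-4Sp}\le\sum_{S,p\ge1}2^{-S-p}=1.
\end{equation}
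In particular $\mcl D_T=\{g\in\mcl D:h(g)\le T\}$ is finite. For $k=1,\dots,k_T:=\lceil\log_2T\rceil$, the evidence that $g'$ provides against $g$ is
\[
W_k(g,g')=\sum_{t:\,|g'-g|(X_t)>13F\delta_k}\bigg\{\sgn\big((g'-g)(X_t)\big)\Big[\frac{\delta_k(Y_t-g(X_t))}{F}\Big]_1-6\delta_k^2\bigg\}.
\]
Call $g\in\mcl D_T$ \emph{accepted at level $k$} if $W_k(g,g')\le h(g')+\log T$ for all $g'\in\mcl D_T$. Let $\hat g_k$ be an accepted function with the smallest $h$, with ties broken in a fixed order. Put $\hat g_k=0$ if nothing is accepted. The \emph{multiscale DNN estimator} is $\hat f_{T,ms}=\tilde g_{k_T}$, where
\begin{equation}\label{stitch}
\tilde g_0=0,\qquad\tilde g_k=\tilde g_{k-1}+[\hat g_k-\tilde g_{k-1}]_{42F\delta_k}.
\end{equation}
It is again a ReLU network on $I$, and its only input besides the data is $F$.

\begin{theorem}\label{thm:ms}
Suppose that Assumption \ref{ass} and $\mathrm T(C_X,\Lambda)$ hold. Define
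\[
H_k=\inf\big\{h(g):g\in\mcl D,\ \mu(|g-f_0|>F\delta_k)\le T^{-2}\big\}.
\]
There is a universal constant $C$ such that, for every $k_0\in\{1,\dots,k_T\}$ with $H_{k_0}<\infty$,
\[
R(\hat f_{T,ms},f_0)\le CC_XF^2\bigg[4^{-k_0}+\sum_{k=1}^{k_0}\Big\{\frac{H_k+\log T}{T}+4^{-k}\Lambda\Big(\frac{H_k}{T}\Big)\Big\}\bigg].
\]
\end{theorem}

The gain over Theorem \ref{thm:sp} is the factor $4^{-k}$ in front of $\Lambda$. The exceptional set in the definition of $H_k$ allows $f_0$ to have jumps.

\begin{remark}
The construction combines estimation by pairwise tests \citep{Bi06}, the choice of the simplest candidate that is not rejected \citep{Le90}, code-length weights \citep{BaCo91} and truncated scores \citep{Ca12}. Building a predictor from increments at successive scales is also the idea behind chaining forecasters \citep{GaGe15}. The proof uses only \eqref{kraft} and the fact that the elements of $\mcl D$ are bounded by $F\mathbf 1_I$, so it applies to other dictionaries too.
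\end{remark}

\section{Minimax optimality}\label{sec:minimax}

\subsection{Composition structured functions}

We follow \cite{Sc20}. For $\beta>0$ put $r=\lceil\beta\rceil$. The $\beta$-H\"older norm of a function is the sum of the suprema of its partial derivatives of order less than $r$ and the $(\beta-r+1)$-H\"older constants of those of order $r-1$.

Fix $q\ge0$, dimensions $d=d_0,d_1,\dots,d_{q+1}=1$, integers $1\le t_i\le d_i$, numbers $\beta_i>0$ and $A\ge1$. The class $\mcl G$ consists of the functions $g_q\circ\dots\circ g_0$ on $I$, where
\[
g_i:[l_i,u_i]^{d_i}\to[l_{i+1},u_{i+1}]^{d_{i+1}},\qquad [l_0,u_0]=[0,1],\qquad -A\le l_i<u_i\le A,
\]
and each component of $g_i$ depends on at most $t_i$ coordinates and has $\beta_i$-H\"older norm at most $A$. Put
\[
\beta_i^*=\beta_i\prod_{l>i}\min\{\beta_l,1\},\qquad\kappa=\max_i\frac{t_i}{2\beta_i^*},\qquad\phi_T=T^{-1/(1+\kappa)}.
\]
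Throughout this section $F\ge A$ is fixed. For lower bounds we assume, as \cite{Sc20} and KFK do, that
\begin{equation}\label{nondeg}
t_i\le\min\{d_0,\dots,d_{i-1}\}\text{ for all }i\ge1,\text{ and $A$ is sufficiently large.}
\end{equation}
Under \eqref{nondeg}, the minimax risk over $\mcl G$ is at least $c\phi_T$ in two known cases. The first is an i.i.d.\ uniform design with independent $N(0,1)$ errors \citep[Theorem 3]{Sc20}. The second is Example \ref{ex:ar} with $c_0\ge A$ and $T$ large (KFK, Theorem 4.1).

\begin{proposition}\label{prop:approx}
There are $c,C>0$ depending only on $\mcl G$ with the following property. For all integers $n\ge C$ and $L\in[C\log n,n^c]$ and every $f_0\in\mcl G$, there is a network $f$ with depth at most $L$, magnitude at most $1$, and size and width at most $Cn/(L\log n)$, such that $\|f\|_\infty\le A$ and $\|f-f_0\|_\infty^2\le Cn^{-1/\kappa}$.
\end{proposition}

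Each nonzero parameter thus carries about $L\log n$ bits, which is what the penalty in Theorem \ref{thm:sp} charges for it. The proposition can be deduced by composing the networks of \citet[Theorem 3.1]{Na26}, and we do not claim it as new. Our range of depths permits a short proof, which we include.

\subsection{Nonlinear AR models}

\begin{theorem}\label{thm:ar}
Consider Example \ref{ex:ar}. Let $L_T/\log T\to\infty$, $L_T\lesssim\log^{\nu_0}T$, $N_T\asymp T$ and $1\le B_T\lesssim T^{\nu_1}$ for some $\nu_0,\nu_1$. Let $\hat f_{T,sp}$ minimize $\bar Q_T$ over $\mcl F(L_T,N_T,B_T,F)$, with $\tau_T,\lambda_T$ as in Theorem \ref{thm:sp} for $K=2$ and $\iota_T=1$. Then
\[
\sup_{m\in\mcl M_0(\mathbf c):\,m|_I\in\mcl G}R(\hat f_{T,sp},f_0)=O(\phi_T)\qquad\text{as }T\to\infty.
\]
\end{theorem}

The tuning does not depend on $\mcl G$, and the bound matches the lower bound of KFK. Their Theorem 4.2 has the extra factor $\iota_\lambda(T)\log^{3+\nu_0}T$, where $\nu_0>1$ and $\iota_\lambda(T)/\log T\to\infty$. Theorem \ref{thm:ar} therefore settles the conjecture in their Remark 4.2.

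\subsection{Arbitrary mixing rates}

For a nonincreasing $b:\N\to[0,1]$, let $\mcl P_T(b)$ be the set of all models \eqref{model} that satisfy Assumption \ref{ass}, $m|_I\in\mcl G$ and $\beta_X\le b$. Define
\[
\mcl R_T(b)=\inf_{\hat f}\sup_{\mcl P_T(b)}R(\hat f,f_0),\qquad\rho_{T,k}=4^{-k}\Lambda_b(4^{\kappa k}/T),
\]
where the infimum is over all estimators.

\begin{theorem}\label{thm:minimax}
Assume \eqref{nondeg}. There are $c,C>0$ depending only on $(\mcl G,F)$ such that, for all $b$ and $T$,
\[
c\Big(\phi_T+\sup_{k\ge0}\rho_{T,k}\Big)\le\mcl R_T(b)\le\sup_{\mcl P_T(b)}R(\hat f_{T,ms},f_0)\le C\Big(\phi_T+\sum_{k\ge0}\rho_{T,k}\Big).
\]
The upper bound does not need \eqref{nondeg}. The lower bound already holds for strictly stationary $X$ and i.i.d.\ Gaussian errors independent of $X$.
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{nondeg}.
\begin{enumerate}[label=(\roman*)]
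\item If $b(a)\asymp a^{-\gamma}$ with $\gamma>0$, then $\mcl R_T(b)\asymp T^{-1/(1+\max\{\kappa,1/\gamma\})}$.
\item For arbitrary $b$, $\mcl R_T(b)\asymp\phi_T$ if and only if $b(a)=O(a^{-1/\kappa})$.
\item If $\kappa<1$, then $\mcl R_T(b)\asymp\phi_T+\Lambda_b(1/T)$ for arbitrary $b$.
\end{enumerate}
In each case $\hat f_{T,ms}$ attains the stated rate. Under Assumption \ref{ass} and exponential strong mixing, its risk is also $O(\phi_T)$ uniformly over $\mcl G$.
\end{corollary}

\begin{example}[Additive model]
For a sum of univariate Lipschitz functions we can take $\kappa=1/2$. If $\beta_X(a)\lesssim a^{-2}$, the multiscale estimator has risk $O(T^{-2/3})$, as for independent data. The bound of KFK gives at best $T^{-1/2}$.
\end{example}

This improvement cannot be obtained from a better oracle inequality for one network class.

\begin{proposition}\label{prop:sharp}
There are universal $c,C>0$ with the following property. Let $C\le L\le S^{1/10}$, $N\ge S$ and $B\ge1$. For every $b$ there is a strictly stationary $X$ with $\beta_X\le b$ such that, with i.i.d.\ Gaussian errors independent of $X$,
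\[
\inf_{\hat f}\sup_{f_0\in\mcl F(L,N,B,F,S)}R(\hat f,f_0)\ge c\,\Lambda_b\Big(\frac{SL\log S}{T}\Big).
\]
\end{proposition}

\begin{remark}
Suppose that $T^\epsilon\le S\le SL\le T^{1-\epsilon}$ and that $N,B$ are polynomial in $T$. For $b(a)=e^{-a}$, the lower bound has order $SL(\log T)^2/T$. Hence both logarithms in Theorem 3.1 of KFK are necessary. For $b(a)=a^{-\gamma}$, it has order $(SL\log T/T)^{\gamma/(1+\gamma)}$, which matches their Remark 3.3. So the bound they suspected to be suboptimal is sharp over network classes, even when $X$ and $v$ are independent. The rate it yields over $\mcl G$ is indeed suboptimal.

An additive term $T^{-\gamma/(1+\gamma)}$ also appears in Remark A.2 of KFK. Its proof requires the penalty to be inflated by the block length $T^{1/(1+\gamma)}$, so it does not give Corollary \ref{cor}(i), even up to logarithms.
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

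We have obtained adaptive DNN estimators that attain the minimax rate up to a constant, both in nonlinear AR models and under every polynomial rate of $\beta$-mixing. We have also found the exact mixing threshold at which dependence starts to affect the rate.

Several questions remain. When $\kappa\ge1$, there are sequences $b$ not covered by Corollary \ref{cor}; for them Theorem \ref{thm:minimax} determines the risk only up to a factor $\log T$. Our least favorable designs are discrete, and faster rates may be possible if the design density is bounded below. The multiscale estimator requires an exhaustive search, and we make no computational claim. Finally, under general exponential mixing the proof of Theorem \ref{thm:ar}, run with $\iota_T=\log T$, gives only $(\log T/T)^{1/(1+\kappa)}$ for $\hat f_{T,sp}$. We do not know whether that estimator attains $\phi_T$ there, as $\hat f_{T,ms}$ does.

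\appendix

\section{Proofs for Section \ref{sec:main}}\label{app:A}

\subsection{Proof of Proposition \ref{prop:T}}

Since $e^{-z}\le1-z/2$ on $[0,1]$, any $[0,1]$-valued $U$ and any $\sigma$-field $\mcl A$ satisfy
\begin{equation}\label{lowertail}
\E[e^{-U}\mid\mcl A]\le\exp(-\E[U\mid\mcl A]/2).
\end{equation}

\underline{Part (i)} Fix $a\in\N$ and split $\{1,\dots,T\}$ into residue classes modulo $a$. Berbee's lemma \citep[Lemma 5.1]{Ri17}, applied successively within each class, gives variables $X_t^\circ$ on an extended space with three properties. Each $X_t^\circ$ has the law of $X_t$, $\Prob(X_t^\circ\ne X_t)\le b(a)$, and the $X_t^\circ$ in any one class are independent.

By \eqref{lowertail}, Lemma \ref{lem:select} applies for each class $\mcl C$ to $Z_j=\sum_{t\in\mcl C}\{\frac12\E g_j(X_t)-g_j(X_t^\circ)\}$. Summing over the classes,
\[
\frac T2\E\mu(g_\jh)\le\E\sum_{t=1}^Tg_\jh(X_t^\circ)+a\E h_\jh\le T\E\mu_T(g_\jh)+Tb(a)+a\E h_\jh.
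\]
Take the infimum over $a$, and note that $\mu(g_\jh)\le1$.

\underline{Part (ii)} We may assume $C_\alpha\ge1$. Put $k=\lceil\log_2T\rceil$ and $a_0=\lceil2c_\alpha^{-1}\log(C_\alpha T)\rceil$, so that $\alpha_X(a)\le T^{-1}e^{-c_\alpha a/2}$ for $a\ge a_0$. For $j=0,\dots,k$, partition $\N$ into consecutive intervals of length $w_j=2^{j+3}a_0$, said to be of level $j$. For each $j<k$, delete the last $a_0+\lfloor w_j/(4k)\rfloor$ integers of every interval of level $j$. The remaining set $\mcl K$ has period $w_{k-1}$ and density at least $1-\sum_{j<k}\{2^{-j-3}+1/(4k)\}\ge1/2$.

Fix a measurable $g:\R^d\to[0,1]$. By averaging over shifts, there is $u\in\{0,\dots,w_{k-1}-1\}$ with
\[
\sum_{t:\,t+u\in\mcl K}\E g(X_t)\ge T\mu(g)/2.
\]
All points $t+u$, $1\le t\le T$, lie in the first interval of level $k$. Put $s=\min\{1/w_0,c_\alpha/(16k)\}$ and
\[
\varphi(U)=\E\exp\Big(-s\sum_{t:\,t+u\in U\cap\mcl K}g(X_t)\Big).
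\]
Let $U$ be an interval of level $j+1$ with halves $U',U''$. The sets $U'\cap\mcl K$ and $U''\cap\mcl K$ are at distance at least $a_0+w_j/(4k)$. The covariance of two $[0,1]$-valued variables is at most their strong mixing coefficient, and $\varphi(U')\varphi(U'')\ge e^{-2sw_j}$. Hence
\[
\varphi(U)\le\varphi(U')\varphi(U'')+T^{-1}e^{-c_\alpha w_j/(8k)}\le(1+T^{-1})\varphi(U')\varphi(U'').
\]
The factor $1+T^{-1}$ is needed only when both halves contain a point $t+u$, which happens for at most $T-1$ intervals. At level $0$ we use \eqref{lowertail}, since $sw_0\le1$. This gives
\[
\E\exp(-sT\mu_T(g))\le\exp(1-sT\mu(g)/4).
\]
Lemma \ref{lem:select} with $Z_j=sT\{\mu(g_j)/4-\mu_T(g_j)\}-1$ now yields $\E\mu(g_\jh)\le4\E\mu_T(g_\jh)+8\E h_\jh/(sT)$. Finally, $1/s\lesssim\log T$.

\underline{Part (iii)} Since $h_j\ge1$, we may assume $T\ge4d$. Let $\mcl A_t$ be generated by $X_1,v_1,\dots,v_t$. The event $\Omega_0=\{|X_1|_1\le T,\ \sum_t|v_t|\le2T\}$ has $\Prob(\Omega_0^c)\le(\E|X_1|_1+1)/T$ by the Markov and Chebyshev inequalities. The sum $\Sigma=|X_1|_1+\sum_{t=1}^T|Y_t|$ satisfies
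\[
\Sigma\le|X_1|_1+c_0T+\bar c\,\Sigma+\sum_t|v_t|,\qquad\sum_t|X_t|_1\le d\,\Sigma.
\]
Put $M=4d(c_0+3)/(1-\bar c)$. On $\Omega_0$ we have $\sum_t|X_t|_1\le MT/4$, so at least $T/2$ indices $t\le T-d$ satisfy $|X_t|_1\le M$.

Let $\varphi$ now denote the $N(0,1)$ density. Given $\mcl A_{t-1}$, with $X_t=x$, the vector $X_{t+d}$ has density
\[
y\mapsto\prod_{i=1}^d\varphi\big(y_i-m(y_{i+1},\dots,y_d,x_1,\dots,x_i)\big).
\]
This density is at most $1$, so $\mu(g_j)\le d/T+\int_Ig_j$. If $|x|_1\le M$, it is at least $\rho:=\varphi(1+c_0+M)^d$ on $I$.

For each residue class $\mcl C$ modulo $d$ in $\{1,\dots,T-d\}$, \eqref{lowertail} and successive conditioning show that Lemma \ref{lem:select} applies to
\[
Z_j=\sum_{t\in\mcl C}\big\{\tfrac12\E[g_j(X_{t+d})\mid\mcl A_{t-1}]-g_j(X_{t+d})\big\}.
\]
Summing over the classes gives $(\rho T/4)\E[\mathbf 1_{\Omega_0}\int_Ig_\jh]\le T\E\mu_T(g_\jh)+d\E h_\jh$. The remaining terms $d/T$ and $\Prob(\Omega_0^c)$ are at most $C\E h_\jh/T$. \qed

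\subsection{Proof of Theorem \ref{thm:sp}}

\underline{Step 1} (Discretization) Given $f\in\mcl F$, set the parameters of modulus at most $\tau_T$ to zero, round the others toward zero in $e^{-\ell_T}\Z$, and clip the output at $\pm F$. By Lemma \ref{lem:lip}, this changes $f$ by at most $1/T$. The rounded network has size at most $J_T(f)/\lambda_T$.

Pad the hidden layers to width $N$. The number of rounded networks of size $s\ge1$ is then at most
\[
L\{(L+1)(N+1)^2\,2Be^{\ell_T}\}^s\le e^{(2\ell_T-1)s},
\]
and size $0$ gives only the zero function. List the resulting functions as $f_j$, and put $h_j=1+2\ell_Ts$ for size $s$. Then $\sum_je^{-h_j}\le1$, and there is a random index $\jh$ with
\begin{equation}\label{disc}
\|\hat f-f_\jh\|_\infty\le1/T,\qquad h_\jh\le1+2\ell_TJ_T(\hat f)/\lambda_T.
\end{equation}
In particular, $(\hat f-f_0)^2$ and $(f_\jh-f_0)^2$ differ by at most $4F/T$.

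\underline{Step 2} (Empirical error) Put $\hat R=\E\mu_T((\hat f-f_0)^2)$ and $\xi(f)=T^{-1}\sum_t(f-f_0)(X_t)\eta(X_t)v_t$. Expand the squares in $\bar Q_T$ and use $\E\xi(f)=0$ for fixed $f$. This gives
\begin{equation}\label{basic}
\hat R+\E J_T(\hat f)\le\bar\Psi_T(\hat f)+\inf_{f\in\mcl F}\{R(f,f_0)+J_T(f)\}+2\E\xi(\hat f).
\end{equation}
We have $\E[e^{zv_t}\mid\mcl A_{t-1}]\le e^{K^2z^2}$ for all $z$. For $K|z|\le1$ this follows from $e^x\le x+e^{x^2}$ and Jensen's inequality. Otherwise it follows from $zv_t\le K^2z^2/2+v_t^2/(2K^2)$. Hence Lemma \ref{lem:select} applies to
\[
Z_j=\frac{T}{4K^2F^2}\Big\{\xi(f_j)-\frac14\mu_T\big((f_j-f_0)^2\big)\Big\}.
\]
Together with \eqref{disc} and the choice of $\lambda_T$, this gives
\[
2\E\xi(\hat f)\le\frac{\hat R}2+\frac{4F}T+\frac{8K^2F^2\E h_\jh}T\le\frac{\hat R+\E J_T(\hat f)}2+\frac{12K^2F^2}T.
\]
By \eqref{basic}, $\hat R+\E J_T(\hat f)\le2r_T$.

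\underline{Step 3} (Conclusion) By \eqref{disc} and Step 2, $\E h_\jh/T\le1/T+r_T/(F^2\iota_T)$. Applying $\mathrm T(C_X,\Lambda)$ to $g_j=(f_j-f_0)^2/(4F^2)$ gives
\[
R(\hat f,f_0)\le\frac{4F}T+C_X\Big\{2r_T+\frac{4F}T+4F^2\Lambda\Big(\frac1T+\frac{r_T}{F^2\iota_T}\Big)\Big\}.
\]
The claim follows because $8F/T\le r_T$. \qed

\subsection{Proof of Theorem \ref{thm:ms}}

Dividing $Y_t$ and all functions by $F$, we may assume $F=1$. Let $B_k=\{x:|\hat g_k(x)-f_0(x)|>14\delta_k\}$. Steps 1 and 2 prove that
\begin{equation}\label{level}
\delta_k^2\E\mu(B_k)\le CC_X\Big\{\frac{H_k+\log T}T+\delta_k^2\Lambda\Big(\frac{H_k}T\Big)\Big\},\qquad k\le k_0.
\end{equation}
This is trivial if $H_k>T$. Otherwise write $\delta=\delta_k$, and take $g^*\in\mcl D_T$ with $h(g^*)=H_k$ such that $D=\{|g^*-f_0|>\delta\}$ has $\mu(D)\le T^{-2}$.

\underline{Step 1} (Two exponential inequalities) For $g\in\mcl D_T$, let $A_g=\{|g-g^*|>13\delta\}\setminus D$, a subset of $I$. Put $\epsilon_t=\sgn((g-g^*)(X_t))$ and
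\[
z_t=\delta\epsilon_t(Y_t-g^*(X_t)),\qquad z_t'=-\delta\epsilon_t(Y_t-g(X_t)).
\]
On the $\mcl A_{t-1}$-measurable event $\{X_t\in A_g\}$, we have $\E[z_t\mid\mcl A_{t-1}]\le\delta^2$ and $\E[z_t'\mid\mcl A_{t-1}]\ge12\delta^2$. Both conditional second moments are at most $5\delta^2$ there. Since $e^{[z]_1}\le1+z+z^2$ for all real $z$, on this event
\[
\E[e^{[z_t]_1}\mid\mcl A_{t-1}]\le e^{6\delta^2},\qquad\E[e^{-[z_t']_1}\mid\mcl A_{t-1}]\le e^{-7\delta^2}.
\]
Define $U_g=\sum_{t:X_t\in A_g}([z_t]_1-6\delta^2)$ and $V_g=\sum_{t:X_t\in A_g}([z_t']_1-6\delta^2)$. Successive conditioning gives
\begin{equation}\label{evalues}
\E e^{U_g}\le1,\qquad\E\exp\big(\delta^2T\mu_T(A_g)-V_g\big)\le1.
\end{equation}
If no $X_t$ lies in $D$, then $U_g=W_k(g^*,g)$ and $V_g=W_k(g,g^*)$.

\underline{Step 2} (Error at one level) Let $\Omega_k$ be the event that no $X_t$ lies in $D$ and that $U_g\le h(g)+\log T$ for all $g\in\mcl D_T$. By \eqref{evalues}, \eqref{kraft} and Markov's inequality,
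\[
\Prob(\Omega_k^c)\le T\mu(D)+1/T\le2/T.
\]
On $\Omega_k$ the function $g^*$ is accepted, so $h(\hat g_k)\le H_k$. Since $\hat g_k$ is accepted too, $V_{\hat g_k}\le H_k+\log T$ on $\Omega_k$.

Let $\bar g=\hat g_k$ on $\Omega_k$ and $\bar g=g^*$ elsewhere. As $V_{g^*}=0$, the bounds $h(\bar g)\le H_k$ and $V_{\bar g}\le H_k+\log T$ hold everywhere. Lemma \ref{lem:select} and \eqref{evalues} give
\[
\delta^2T\E\mu_T(A_{\bar g})\le2H_k+\log T.
\]
On $\Omega_k$ we have $B_k\subset D\cup A_{\bar g}$. Applying $\mathrm T(C_X,\Lambda)$ to the weighted family $(\mathbf 1_{A_g},h(g))_{g\in\mcl D_T}$, we obtain
\[
\E\mu(B_k)\le\frac3T+C_X\Big\{\frac{2H_k+\log T}{\delta^2T}+\Lambda\Big(\frac{H_k}T\Big)\Big\}.
\]
This proves \eqref{level}.

\underline{Step 3} (Combining the levels) Fix $x\in I$ and put $\hat g_0=0$. Let $k$ be the first index in $\{1,\dots,k_0\}$ with $x\in B_k$, or $k=k_0+1$ if there is none. For $0\le j<k$ we have $|\hat g_j(x)-f_0(x)|\le14\delta_j$. Hence $|\hat g_j(x)-\hat g_{j-1}(x)|\le42\delta_j$ for $1\le j<k$. By induction in \eqref{stitch}, $\tilde g_j(x)=\hat g_j(x)$ for all $j<k$. Therefore
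\[
|\hat f_{T,ms}(x)-f_0(x)|\le14\delta_{k-1}+42\sum_{j\ge k}\delta_j=112\,\delta_k.
\]
It follows that $(\hat f_{T,ms}-f_0)^2\le112^2\big(\delta_{k_0}^2+\sum_{k=1}^{k_0}\delta_k^2\mathbf 1_{B_k}\big)$. Integrate with respect to $\mu$, take expectations and use \eqref{level}. \qed

\section{Proofs for Section \ref{sec:minimax}}\label{app:B}

\subsection{Proof of Proposition \ref{prop:approx}}

By Whitney's extension theorem \citep[Chapter VI, Theorem 4]{St70}, each component of $g_i$ extends to $\R^{t_i}$ with $\beta_i$-H\"older norm at most $CA$, where $C$ depends only on $(\beta_i,t_i)$. Let $\log n\le L_0\le n^c$ with $c=1/(20\max_it_i)$. After rescaling, Lemma \ref{lem:holder} with $M=\lfloor n^{1/t_i}\rfloor$ and depth parameter $L_0$ approximates this component on $[-A,A]^{t_i}$ within $Cn^{-\beta_i/t_i}$.

Clip all outputs at $\pm A$ and compose the networks. The uniform error $e_i$ after stage $i$ satisfies
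\[
e_i\le Cn^{-\beta_i/t_i}+Ce_{i-1}^{\min\{\beta_i,1\}},\qquad e_{-1}=0.
\]
Hence $e_q\le C\sum_in^{-\beta_i^*/t_i}\le Cn^{-1/(2\kappa)}$. The network has depth $O(L_0)$, size $O(n/(L_0\log n))$ and magnitude $n^{O(1)}$. By (N4) in Appendix \ref{app:C}, the magnitude can be reduced to $1$ without changing the other two orders. Take $L_0=\lfloor L/C'\rfloor$ with $C'$ large, and use (N1) for the width. \qed

\subsection{Proof of Theorem \ref{thm:ar}}

Apply Proposition \ref{prop:approx} with $n=\lceil T\phi_T\rceil$ and $L=L_T$. For large $T$ the resulting $f\mathbf 1_I$ belongs to $\mcl F(L_T,N_T,B_T,F)$, and $R(f\mathbf 1_I,f_0)\lesssim n^{-1/\kappa}\le\phi_T$. Since $\ell_T\asymp L_T\log T$ and $\log n\asymp\log T$,
\[
J_T(f)\lesssim\frac{L_T\log T}T\cdot\frac n{L_T\log n}\lesssim\phi_T.
\]
Thus $r_T\lesssim\phi_T$ uniformly in $m$. Theorem \ref{thm:sp} and Proposition \ref{prop:T}(iii) complete the proof. \qed

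\subsection{Proof of Theorem \ref{thm:minimax}}

The lower bound uses a design that visits some points rarely but stays at them for a long time.

\begin{lemma}\label{lem:cube}
Let $x_0,\dots,x_n\in I$ be distinct and $\delta>0$. Let $f_\omega$, $\omega\in\{0,1\}^n$, satisfy $f_\omega(x_0)=0$ and $f_\omega(x_j)=\delta\omega_j$ for $j\ge1$. For every $b$ there is a strictly stationary $X$ with $\beta_X\le b$ such that, if $\eta=1$ and the errors are i.i.d.\ Gaussian and independent of $X$, then
\[
\inf_{\hat f}\max_\omega R(\hat f,f_\omega)\ge\delta^2\Lambda_b(n/T)/128.
\]
\end{lemma}

\begin{proof}
Since $\Lambda_b(u)=1$ for $u\ge1$, we may discard points and assume $u:=n/T\le1$. Let $a$ be the least positive integer with $au\ge b(a)$. Then $a\le\lceil1/u\rceil\le T$, $au\le2$ and $\Lambda_b(u)\le2au$.

Let $(U_t)_{t\in\Z}$ be i.i.d.\ with $\Prob(U_t=j)=1/(4T)$ for $j=1,\dots,n$ and $\Prob(U_t=0)=1-u/4$. Put $X_t=x_j$, where $j$ is the last nonzero term of $U_{t-a+1},\dots,U_t$, and $j=0$ if all these terms vanish. Then $X$ is strictly stationary and $\beta_X(s)=0$ for $s\ge a$.

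Let $s<a$ and fix $r$. Replacing $U_{r-a+2},\dots,U_r$ by zeros in the construction of $(X_t)_{t>r}$ makes this block independent of $(X_t)_{t\le r}$. The replacement changes the block with probability at most $(a-1)u/4$. So it moves both the joint law and the product law by at most that amount in total variation. By the minimality of $a$,
\[
\beta_X(s)\le(a-1)u/2\le b(a-1)\le b(s).
\]

The points $x_1,\dots,x_n$ have total $\mu$-mass $1-(1-u/4)^a\ge au/8\ge\Lambda_b(u)/16$. Each of them is absent from the sample with probability at least $1-(T+a-1)/(4T)\ge1/2$. Draw $\omega$ uniformly. Given any sample from which $x_j$ is absent, $\omega_j$ is still uniform. Hence $\E(\hat f(x_j)-\delta\omega_j)^2\ge\delta^2/8$. Multiply by $\mu(\{x_j\})$ and sum over $j$.
\end{proof}

\underline{Step 1} (Lower bound) An i.i.d.\ design satisfies $\beta_X\le b$, so $\mcl R_T(b)\ge c\phi_T$ by \citet[Theorem 3]{Sc20}. For the other terms we use the test functions from the proof of that theorem.

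Choose $i$ with $t_i/(2\beta_i^*)=\kappa$. Let $\psi:\R^{t_i}\to[0,1]$ be smooth, compactly supported in $(0,1)^{t_i}$ and equal to $1$ at the center of that cube. For $M\in\N$ and $n=M^{t_i}$, put
\[
\psi_\omega(y)=M^{-\beta_i}\sum_{\mathbf j\in\{0,\dots,M-1\}^{t_i}}\omega_{\mathbf j}\psi(My-\mathbf j),\qquad f_\omega(x)=\psi_\omega(x_1,\dots,x_{t_i})^{\beta_i^*/\beta_i}.
\]
The $\beta_i$-H\"older norm of $\psi_\omega$ is bounded uniformly in $M$ and $\omega$. Under \eqref{nondeg} we have $f_\omega\in\mcl G$. Indeed, the maps before stage $i$ pass on the first $t_i$ coordinates, stage $i$ computes $\psi_\omega$, and each stage $l>i$ raises the first coordinate to the power $\min\{\beta_l,1\}$.

Lemma \ref{lem:cube} applies with $x_0=0$, the centers of the $n$ bumps, and $\delta^2=n^{-1/\kappa}$. For $M=\lfloor4^{\kappa k/t_i}\rfloor$ we have $2^{-t_i}4^{\kappa k}\le n\le4^{\kappa k}$. Hence $\mcl R_T(b)\ge2^{-t_i}\rho_{T,k}/128$ for every $k\ge0$.

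\underline{Step 2} (Upper bound) Take the network of Proposition \ref{prop:approx} with $L=\lceil C\log n\rceil$. For large $n$, its depth, width and size are at most $S=\lceil Cn/(L\log n)\rceil$. Round its parameters to $2^{-p}\Z$, where
\[
p=\big\lceil\log_2\{(L+1)(S+d+1)^{L+1}n^{1/(2\kappa)}\}\big\rceil\le CL\log n.
\]
By Lemma \ref{lem:lip}, we obtain $g\in\mcl D$ with $h(g)\le Cn$ and $\|g-f_0\|_\infty\le Cn^{-1/(2\kappa)}$. Therefore $H_k\le C4^{\kappa k}$ for all $k$, uniformly over $\mcl G$.

Let $k_0$ be the least positive integer with $4^{-k_0}\le\phi_T$. Then $k_0\le k_T$ and
\[
\sum_{k\le k_0}\frac{H_k+\log T}T\lesssim\frac{\phi_T^{-\kappa}+\log^2T}T\lesssim\phi_T.
\]
Under $\mathrm T(C_X,\Lambda)$, Theorem \ref{thm:ms} now gives
\begin{equation}\label{upper}
R(\hat f_{T,ms},f_0)\le CC_X\Big\{\phi_T+\sum_{k=1}^{k_0}4^{-k}\Lambda(4^{\kappa k}/T)\Big\}.
\end{equation}
Proposition \ref{prop:T}(i) completes the proof. \qed

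\subsection{Proof of Corollary \ref{cor}}

Suppose that $b(a)=O(a^{-\gamma})$, and put $\vartheta=1/(1+\max\{\kappa,1/\gamma\})$. Taking $a=\lceil u^{-1/(1+\gamma)}\rceil$ in \eqref{Lambda} gives $\Lambda_b(u)\le Cu^{\gamma/(1+\gamma)}$ for $u\le1$. As $\Lambda_b\le1$, it follows that $\Lambda_b(u)\le Cu^\vartheta$ for all $u>0$. Since $\kappa\vartheta<1$,
\[
\sum_k\rho_{T,k}\le CT^{-\vartheta}\sum_k4^{(\kappa\vartheta-1)k}\lesssim T^{-\vartheta}.
\]
This proves the upper bound in (i) and, with $\gamma=1/\kappa$, sufficiency in (ii).

If $b(a)\ge ca^{-\gamma}$, then treating the cases $a\ge T^{1/(1+\gamma)}$ and $a<T^{1/(1+\gamma)}$ separately gives $\rho_{T,0}=\Lambda_b(1/T)\gtrsim T^{-\gamma/(1+\gamma)}$. This completes (i).

For necessity in (ii), suppose that $\Lambda_b(1/T)<C\phi_T$ for all $T$. For large $T$ there is then $a_T\le CT^{\kappa/(1+\kappa)}$ with $b(a_T)\le CT^{-1/(1+\kappa)}$. Given a large $a$, take $T=\lfloor(a/C)^{(1+\kappa)/\kappa}\rfloor$. Then $a_T\le a$, so $b(a)\le b(a_T)=O(a^{-1/\kappa})$.

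Part (iii) follows from $\rho_{T,k}\le4^{(\kappa-1)k}\rho_{T,0}$. Under exponential strong mixing, use \eqref{upper} with $\Lambda(u)=u\log T$. The sum there is $O(\max\{T^{-1},\phi_T^2\}\log^2T)=o(\phi_T)$. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

Put $L_0=\lfloor c'L\rfloor$ and $n=\lfloor c'SL_0\log S\rfloor$ for a small $c'>0$. If $C$ is large, then $L_0\ge1$ and $n\ge S$. For $\omega\in\{0,1\}^n$, apply Lemma \ref{lem:fit} with $k=r=D=1$, $M=n+1$ and depth parameter $L_0$ to $y(0)=0$, $y(j)=\omega_j$. Feed this network with $n$ times the first coordinate of $x$, clip the output at $\pm1$, and apply (N4).

The resulting network has depth $O(L_0)$, size $O(n/(L_0\log n))$ and magnitude at most $1$. For small $c'$ it belongs to $\mcl F(L,N,B,F,S)$. Now use Lemma \ref{lem:cube} with $x_j=(j/n,0,\dots,0)'$ and $\delta=1$. \qed

\section{Technical tools}\label{app:C}

\begin{lemma}\label{lem:select}
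Let $Z_j$ be countably many random variables with $\E e^{Z_j}\le1$, and let $\sum_je^{-h_j}\le1$. Then $\E[Z_\jh-h_\jh]\le0$ for every random index $\jh$.
\end{lemma}

\begin{proof}
We have $Z_\jh-h_\jh\le e^{Z_\jh-h_\jh}-1\le\sum_je^{Z_j-h_j}-1$.
\end{proof}

\begin{lemma}\label{lem:lip}
Let $f,f'$ be networks with a common architecture of depth at most $L$ and width at most $N$, where $N\ge d$. Suppose that both have magnitude at most $B$, where $B\ge1$, and that their parameters differ by at most $\epsilon$. Then $\|f-f'\|_\infty\le(L+1)\{(N+1)B\}^{L+1}\epsilon$.
\end{lemma}

\begin{proof}
Put $D=(N+1)B$. On $I$, the outputs of the $\ell$-th affine maps are bounded by $D^\ell$. Their largest difference satisfies $e_\ell\le De_{\ell-1}+D^\ell\epsilon$ with $e_0=0$, so $e_\ell\le\ell D^\ell\epsilon$.
\end{proof}

We use four standard facts about networks.

\begin{enumerate}[label=(N\arabic*)]
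\item Since $z=\sigma(z)-\sigma(-z)$, carrying a number through a layer costs $O(1)$ parameters. Networks can be composed by inserting such a layer between neighbors; the total size is at most four times the sum of their sizes. Absolute values, clipping, and medians of a fixed odd number of arguments are networks of bounded size. Deleting unused units makes the width of a nonzero network at most its size.

\item Let a function be constant on each of $P$ closed intervals at mutual distance at least $\varrho\in(0,1]$, with values and endpoints bounded by $V\ge1$. Its linear interpolation across the gaps is a network of depth $1$, size $O(P)$ and magnitude $O(V/\varrho)$.

\item On a fixed bounded set, multiplication can be approximated within $\epsilon\in(0,1/2)$ by a network of bounded width and magnitude and of depth $O(\log(1/\epsilon))$; see \cite{Ya17} and \citet[Proposition III.3]{EPGB21}. The same then holds for any fixed polynomial.

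\item A network of depth $L$, size $S$ and magnitude $n^{O(1)}$, $n\ge2$, can be rewritten with magnitude at most $1$, depth $O(L)$ and size $O(S+Ln^{1/4})$. To see this, put $w=\lceil n^{1/4}\rceil$ and let $w^j$ bound the magnitude, with $j=O(1)$. Divide the $\ell$-th matrix by $w^j$ and the $\ell$-th shift by $w^{j\ell}$. This divides the output by $w^{j(L+1)}$. Restore it by applying the map $z\mapsto\sum_{i=1}^w\{\sigma(z)-\sigma(-z)\}$ a total of $j(L+1)$ times.
\end{enumerate}

The last two lemmas combine digit extraction \citep{BHLM19}, median smoothing \citep{LSYZ21}, and the storage of higher-order differences used by \cite{Na26}. We write $\Delta$ for the forward difference in the first coordinate.

\begin{lemma}\label{lem:fit}
Fix $k,r,D\in\N$. Let $M$ be a sufficiently large integer and let $1\le L\le M^{1/10}$ be an integer. Suppose that $y:\{0,\dots,M-1\}^k\to\Z$ satisfies $|y|\le DM^r$, and $|\Delta^ry|\le D$ wherever defined. Then some network of depth $O(L)$, size $O(M^k/(L\log M))$ and magnitude $M^{O(1)}$ agrees with $y$ on the grid. The constants depend only on $(k,r,D)$.
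\end{lemma}

\begin{proof}
Put $Q=4D+2$, $\ell=\lfloor\frac12\log_QM\rfloor$ and $w=L\ell$. Number the grid points by $i=\sum_si_sM^{s-1}$. Cut each line in the first direction into segments of at most $w$ consecutive points. We may do this with at most $2M^k/w$ segments in total.

Consider a segment starting at $i_0$, and write its values as $z_j=y(i_0+j)$. If it has fewer than $r$ points, pad it with zeros to length $r$. Continue it to $z_0,\dots,z_{w+r-1}$ with vanishing $r$-th differences. Define
\[
e_j=2(\Delta^rz_j+D)\in\{0,2,\dots,Q-2\},\qquad\zeta=\sum_{j=0}^{w-1}e_jQ^{-j-1}.
\]
The numbers $i_0,z_0,\dots,z_{r-1},\zeta$ are constant on each segment. By (N2), they can be computed from $i$ with size $O(M^k/w)$.

Next we decode $\zeta$. Numbers with even base-$Q$ digits that share their first $\ell$ digits lie in an interval of length $Q^{-\ell}$ with left endpoint in $2Q^{-\ell}\Z$. There are at most $M^{1/2}$ such intervals, at mutual distance at least $M^{-1/2}$. By (N2), one layer of size $O(\ell M^{1/2})$ returns $e_0,\dots,e_{\ell-1}$ exactly. The remainder $Q^\ell\zeta-\sum_{j<\ell}e_jQ^{\ell-1-j}$ has the same form as $\zeta$. So $L$ such rounds return all $w$ digits.

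An affine map then gives $z_0,\dots,z_{w-1}$, because
\[
z_j=\sum_{s<r}\binom js\Delta^sz_0+\sum_{l=0}^{j-r}\binom{j-1-l}{r-1}\Delta^rz_l.
\]
Let $V=M^{O(1)}$ bound all the $|z_j|$. Then
\[
y(i)=\sum_{j<w}\big\{\sigma(z_j-V|i-i_0-j|)-\sigma(-z_j-V|i-i_0-j|)\big\}.
\]
All steps after the first lookup, including the carrying of numbers, have total size $O(wM^{1/2}+w^2)$. This is $O(M^k/w)$ because $w=O(M^{1/10}\log M)$.
\end{proof}

\begin{lemma}\label{lem:holder}
Let $g:\R^k\to\R$ have $\beta$-H\"older norm at most $A$. Let $M$ be a sufficiently large integer and let $L\in[\log M,M^{1/10}]$ be an integer. Then some network of depth $O(L)$, size $O(M^k/(L\log M))$ and magnitude $M^{O(1)}$ approximates $g$ on $[0,1]^k$ within $O(M^{-\beta})$. The constants depend only on $(k,\beta,A)$.
\end{lemma}

\begin{proof}
Put $r=\lceil\beta\rceil$ and $\varrho=1/(2k+1)$. Fix $s\in\{0,\dots,2k\}$, let $u=Mx+s\varrho(1,\dots,1)'$, and write $G(u)=g(x)$. Define $y(\mathbf i)=\lfloor M^\beta G(\mathbf i)\rfloor$ on $\{0,\dots,M+r-1\}^k$.

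By Taylor's theorem, on each cube of side $r$ the function $G$ is within $O(M^{-\beta})$ of a polynomial of degree less than $r$. Since $\Delta^r$ annihilates such polynomials, $\Delta^ry=O(1)$, and Lemma \ref{lem:fit} applies to $y$. Tensor Lagrange interpolation on $\{0,\dots,r-1\}^k$, with basis $P_{\mathbf j}$, reproduces such polynomials. Hence, with $\mathbf i=\lfloor u\rfloor$ taken coordinatewise,
\begin{equation}\label{lagrange}
g(x)=\sum_{\mathbf j\in\{0,\dots,r-1\}^k}M^{-\beta}y(\mathbf i+\mathbf j)P_{\mathbf j}(u-\mathbf i)+O(M^{-\beta}),\qquad x\in[0,1]^k.
\end{equation}

Call $s$ \emph{good} for $x$ if every coordinate of $u$ has fractional part less than $1-\varrho$. In that case two uses of (N2) per coordinate compute $\mathbf i$ exactly with size $O(M^{1/2})$. The first rounds down to a multiple of $\lceil M^{1/2}\rceil$, and the second rounds down the remainder. Lemma \ref{lem:fit} then supplies the $r^k$ values $y(\mathbf i+\mathbf j)$. The sum in \eqref{lagrange} is a fixed polynomial in the bounded quantities $M^{-\beta}y(\mathbf i+\mathbf j)$ and $u-\mathbf i$. By (N3), it can be computed within $M^{-\beta}$ with depth and size $O(\log M)$.

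We thus have $2k+1$ networks of the required orders, and the $s$-th has error $O(M^{-\beta})$ whenever $s$ is good for $x$. Each coordinate of $x$ rules out exactly one $s$, so at least $k+1$ values of $s$ are good. The median of the networks therefore has error $O(M^{-\beta})$ on all of $[0,1]^k$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem[Alquier and Kengne(2024)]{AlKe24} Alquier, P. and W. Kengne (2024). Minimax optimality of deep neural networks on dependent data via PAC-Bayes bounds. arXiv:2410.21702.

\bibitem[Baraud et~al.(2001)]{BCV01} Baraud, Y., F. Comte, and G. Viennet (2001). Adaptive estimation in autoregression or $\beta$-mixing regression via model selection. \emph{Ann. Statist.} 29, 839--875.

\bibitem[Barron and Cover(1991)]{BaCo91} Barron, A. R. and T. M. Cover (1991). Minimum complexity density estimation. \emph{IEEE Trans. Inform. Theory} 37, 1034--1054.

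\bibitem[Bartlett et~al.(2019)]{BHLM19} Bartlett, P. L., N. Harvey, C. Liaw, and A. Mehrabian (2019). Nearly-tight VC-dimension and pseudodimension bounds for piecewise linear neural networks. \emph{J. Mach. Learn. Res.} 20.

\bibitem[Birg\'e(2006)]{Bi06} Birg\'e, L. (2006). Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42, 273--325.

\bibitem[Catoni(2012)]{Ca12} Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 48, 1148--1185.

\bibitem[Deb and Mukherjee(2024)]{DeMu24} Deb, N. and D. Mukherjee (2024). Trade-off between dependence and complexity for nonparametric learning: an empirical process approach. arXiv:2401.08978.

\bibitem[Elbr\"achter et~al.(2021)]{EPGB21} Elbr\"achter, D., D. Perekrestenko, P. Grohs, and H. B\"olcskei (2021). Deep neural network approximation theory. \emph{IEEE Trans. Inform. Theory} 67, 2581--2623.

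\bibitem[Gaillard and Gerchinovitz(2015)]{GaGe15} Gaillard, P. and S. Gerchinovitz (2015). A chaining algorithm for online nonparametric regression. \emph{Conference on Learning Theory}.

\bibitem[Kengne and Wade(2024)]{KeWa24} Kengne, W. and M. Wade (2024). Deep learning from strongly mixing observations: sparse-penalized regularization and minimax optimality. arXiv:2406.08321.

\bibitem[Kengne and Wade(2025)]{KeWa25} Kengne, W. and M. Wade (2025). A general framework for deep learning. arXiv:2512.23425.

\bibitem[Kurisu, Fukami and Koike(2025)]{KFK} Kurisu, D., R. Fukami, and Y. Koike (2025). Adaptive deep learning for nonlinear time series models. \emph{Bernoulli} 31. Numbering follows arXiv:2207.02546.

\bibitem[Lepski(1990)]{Le90} Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35, 454--466.

\bibitem[Lu et~al.(2021)]{LSYZ21} Lu, J., Z. Shen, H. Yang, and S. Zhang (2021). Deep network approximation for smooth functions. \emph{SIAM J. Math. Anal.} 53, 5465--5506.

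\bibitem[Merlev\`ede et~al.(2009)]{MPR09} Merlev\`ede, F., M. Peligrad, and E. Rio (2009). Bernstein inequality and moderate deviations under strong mixing conditions. In \emph{High Dimensional Probability V}, 273--292.

\bibitem[Nagler(2026)]{Na26} Nagler, T. (2026). Optimal approximation of smooth functions by ReLU neural networks. arXiv:2610.22693.

\bibitem[Ohn and Kim(2022)]{OhKi22} Ohn, I. and Y. Kim (2022). Nonconvex sparse regularization for deep neural networks and its optimality. \emph{Neural Comput.} 34, 476--517.

\bibitem[Ou and B\"olcskei(2024)]{OuBo24} Ou, W. and H. B\"olcskei (2024). Covering numbers for deep ReLU networks with applications to function approximation and nonparametric regression. arXiv:2410.06378.

\bibitem[Rio(2017)]{Ri17} Rio, E. (2017). \emph{Asymptotic Theory of Weakly Dependent Random Processes}. Springer.

\bibitem[Schmidt-Hieber(2020)]{Sc20} Schmidt-Hieber, J. (2020). Nonparametric regression using deep neural networks with ReLU activation function. \emph{Ann. Statist.} 48, 1875--1897.

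\bibitem[Simchowitz et~al.(2018)]{Si18} Simchowitz, M., H. Mania, S. Tu, M. I. Jordan, and B. Recht (2018). Learning without mixing: towards a sharp analysis of linear system identification. \emph{Conference on Learning Theory}.

\bibitem[Stein(1970)]{St70} Stein, E. M. (1970). \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press.

\bibitem[Yarotsky(2017)]{Ya17} Yarotsky, D. (2017). Error bounds for approximations with deep ReLU networks. \emph{Neural Networks} 94, 103--114.

\bibitem[Ziemann and Tu(2022)]{ZiTu22} Ziemann, I. and S. Tu (2022). Learning with little mixing. arXiv:2206.08269.

\bibitem[Ziemann et~al.(2024)]{ZTPM24} Ziemann, I., S. Tu, G. J. Pappas, and N. Matni (2024). Sharp rates in dependent learning theory: avoiding sample size deflation for the square loss. arXiv:2402.05928.

\end{thebibliography}

\end{document}
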